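\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title{Positive Exterior Powers of Tangent Bundles: Simpler Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We reprove the three main theorems of a paper of Yuting Liu. The structure
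theorem for nef $\wedge^3T_X$ is obtained without the decomposition theorem of
Cao and H\"oring. The rigidity theorem for ample subsheaves of $\wedge^2T_X$ is
obtained without induction and without the theorems of Ross and Druel--Paris. We
also shorten the argument for regular foliations with a strictly nef exterior
power.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A projective manifold with ample tangent bundle is a projective space, by Mori
\cite{Mori}. If the tangent bundle is only nef, then by Demailly, Peternell and
Schneider \cite{DPS} a finite \'etale cover is fibered in Fano manifolds over an
abelian variety. Liu \cite{Liu} proved three theorems that extend this picture to
exterior powers. We give simpler proofs of all three, at full strength.

The first theorem follows Watanabe's work \cite{Wat21} on $\wedge^2T_X$.

\begin{mainthm}\label{A}
Let $X$ be a projective manifold of dimension $n\ge4$ with $\wedge^3T_X$ nef.
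Then $T_X$ is nef, or $X$ is Fano, or $X$ is a locally trivial fibration in Fano
manifolds over an elliptic curve.
\end{mainthm}

Liu allows a finite \'etale cover in the last case, but our argument does not
need one. The shortest earlier proof known to us is that of Watanabe
\cite{Wat23}, who treats $\wedge^rT_X$ for all $r<n$. Both proofs start from the
decomposition theorem of Cao and H\"oring \cite{CH19}. That theorem incorporates
Cao's work on the Albanese map \cite{Cao}, the theory of singular metrics on
direct images, and the Beauville--Bogomolov decomposition. Both proofs also use a
numerical characterization of torus quotients. We need none of these results.

The second theorem is a case of a conjecture of Kov\'acs.

\begin{mainthm}\label{B}
Let $X$ be a projective manifold of dimension $n\ge3$ and $\cE$ an ample vector
bundle on $X$. If $\wedge^2\cE$ is a subsheaf of $\wedge^2T_X$ of rank at least
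$n$, then $X\simeq\PP^n$.
\end{mainthm}

Liu's proof separates two splitting types, uses induction on $n$, and calls on
several other characterizations of $\PP^n$, among them that of Ross \cite{Ross}.
Ghosh \cite{Ghosh} has since settled the whole conjecture; see also \cite{GK}. He
takes determinants and applies the theorem of Druel and Paris \cite{DP} on ample
line bundles in tensor powers of $T_X$. The difficulty then lies in \cite{DP},
which treats Picard number one, runs an induction, and studies quadric fibrations
and rational curves on the base of a rational quotient. For Theorem \ref{B}, we
replace all of these steps by one local computation.

The third theorem concerns foliations. Its predecessors are \cite{LOY} and
\cite{LOWYZ}.

\begin{mainthm}\label{C}
Let $\cF$ be a regular foliation of rank $d$ on a projective manifold $X$, with
$\wedge^r\cF$ strictly nef for some $1\le r<d$. Then $\cF=T_{X/Y}$ for a locally
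constant fibration $X\to Y$ with Fano fibers, where $Y$ is a hyperbolic
projective manifold with $K_Y$ ample. In particular, $\cF$ is algebraically
integrable.
\end{mainthm}

Here is a sketch of the three arguments.

For Theorem \ref{A}, let $q$ be the dimension of the base of the maximal
rationally connected fibration. If $q\ge3$, slopes on curves show that $T_X$ is
nef. If $q\le2$ and $X$ is not Fano, an argument of Gachet \cite{Gachet} gives
$\chi(\OO_X)=0$, and this leads to a Fano fibration over an abelian variety. The
pull-backs of this fibration by the multiplication maps form a bounded family. A
special fiber would be repeated too often in these pull-backs, so there is none.

For Theorem \ref{B}, each bivector in $\wedge^2\cE$ defines a symplectic form on
its support. An isotropic subspace has at most half the dimension, and this
forces the support into the positive part of $T_X$ along a minimal rational
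curve. It follows at once that the rational quotient is a projective bundle. A
comparison of slopes then shows that its base is a point.

For Theorem \ref{C} the gain is smaller. We keep Liu's strategy and its deep
external inputs, namely Ou's structure theorem and two theorems on linear
representations of fundamental groups. We prove first that the fibers are Fano,
which makes local constancy easy. One fixed point argument then covers all cases,
and Bott's vanishing theorem replaces the Aubin--Yau theorem. No result of
\cite{Liu} is used anywhere below.

\section{Preliminaries}

All varieties are complex. A \emph{fibration} is a surjective projective morphism
with connected fibers. Local triviality refers to the analytic topology, and
$\PP(E)$ parametrizes one-dimensional quotients.

\subsection{Nef bundles and slopes}

A vector bundle $E$ is nef, strictly nef or ample if $\OO_{\PP(E)}(1)$ is so.
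Equivalently, $E$ is nef if on every smooth projective curve $B\to X$ its quotient
line bundles have nonnegative degree, or again if $\mu_{\min}(E|_B)\ge0$ for all
such $B$. If $a_1\le\dots\le a_e$ are the Harder--Narasimhan slopes of $E|_B$,
counted with multiplicity, then
\begin{equation}\label{slopes}
\mu_{\min}(\wedge^pE|_B)=a_1+\dots+a_p .
\end{equation}
Nefness is preserved by quotients, extensions and tensor products, and can be
checked after a surjective pull-back \cite[Chapter 6]{Laz}. We also use the
following facts.

\begin{prop}[{\cite[\S\S1--2]{DPS}}]\label{nef}
Let $E$ be a nef vector bundle on a projective manifold of dimension $n$.

\noindent\textup{(1)} The kernel of a surjection from $E$ onto a numerically
trivial line bundle is nef.

\noindent\textup{(2)} Every monomial of degree $n$ in the Chern classes of $E$
lies between $0$ and $c_1(E)^n$.
\end{prop}

Part (1) of the next lemma is due to Laytimi and Nahm \cite{LN}.

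\begin{lemma}\label{wedge}
Let $E$ be a vector bundle on a projective manifold $X$. Assume that $\wedge^rE$
is nef, and let $1\le r\le p\le\rk E$.

\noindent\textup{(1)} The bundle $\wedge^pE$ is nef.

\noindent\textup{(2)} Let $u:\wedge^pE\to N$ be a nonzero map to a line bundle
with $N^{-1}$ pseudoeffective. Then $u$ is surjective and $N\equiv0$. If moreover
$p>r$, then $E$ is nef.
\end{lemma}

\begin{proof}
On any curve, $a_1+\dots+a_r\ge0$ gives $a_j\ge0$ for $j\ge r$. So (1) follows
from \eqref{slopes}.

Through any point of $X$ passes an irreducible complete intersection curve $C$
of very ample divisors on which $u$ is not identically zero. We have
$N\cdot C\le0$, whereas the image of $u$ on the normalization of $C$ has
nonnegative degree by (1). Thus $u$ is surjective along $C$ and $N\cdot C=0$. It
follows that $u$ is surjective, that $N$ is nef, and then that $N\equiv0$.

On any curve we now have $a_1+\dots+a_p\le0\le a_1+\dots+a_r$. If $p>r$, this
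forces $a_p=0$, and hence $a_1=0$.
\end{proof}

\subsection{Fibrations and foliations}

A \emph{regular foliation} is a subbundle of $T_X$ stable under the Lie bracket.
A fibration $X\to Y$ with fiber $\Phi$ is \emph{locally constant} if it is the
quotient of $Y^{\rm univ}\times\Phi$ by the diagonal action given by a
homomorphism $\pi_1(Y)\to\Aut(\Phi)$.

The following variant of a theorem of Koll\'ar, Miyaoka and Mori is well known;
compare \cite[Theorem 3.1]{ADK}.

\begin{lemma}\label{notbig}
Let $g:Z\to B$ be a fibration between projective manifolds with $e=\dim B>0$.
Then $-K_{Z/B}$ is not both nef and big.
\end{lemma}

\begin{proof}
Otherwise Kawamata--Viehweg vanishing gives $R^ig_*\OO_Z=0$ for $i>0$, and also
$H^e(Z,K_Z-K_{Z/B})=0$. But the latter group is
$H^e(Z,g^*K_B)=H^e(B,K_B)\ne0$.
\end{proof}

\section{Manifolds with nef third exterior power}

This section contains the proof of Theorem \ref{A}. We rely on two standard
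results about rationally connected fibers.

\begin{thm}[{\cite[IV.5]{Kol}, \cite{GHS}, \cite{BDPP}}]\label{mrc}
Every projective manifold $X$ has an almost holomorphic dominant map
$f:X\dashrightarrow Y$ to a projective manifold, with rationally connected
general fiber and with $K_Y$ pseudoeffective. Holomorphic forms on $X$ come from
$Y$, so $\chi(\OO_X)=\chi(\OO_Y)$.
\end{thm}

The second is a consequence of Reeb stability.

\begin{thm}[{\cite[Corollary 2.11]{Hor}}]\label{reeb}
A regular foliation on a projective manifold with one compact rationally
connected leaf is the relative tangent bundle of a smooth fibration onto a
projective manifold.
\end{thm}

We begin with a criterion for being Fano. It is essentially Gachet's
\cite{Gachet}, see \cite[\S3]{Wat23}, and the use of Chern numbers goes back to
\cite{DPS}.

\begin{lemma}\label{fano}
Let $X$ be a projective manifold of dimension $n$ such that $L=-K_X$ and
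$\Omega_X\otimes L$ are nef.

\noindent\textup{(1)} If $M$ is a nef divisor and $L+M$ is big, then $L+M$ is
ample.

\noindent\textup{(2)} If $\chi(\OO_X)\ne0$, then $X$ is Fano.
\end{lemma}

\begin{proof}
(1) On the normalization of a rational curve $C$, the nef bundle
$\Omega_X\otimes L$ maps nontrivially to $\OO_{\PP^1}(L\cdot C-2)$. Hence
$L\cdot C\ge2$. Write $L+M\sim_{\mathbb Q}A+D$ with $A$ ample and $D$ effective,
and take $\varepsilon>0$ with $(X,\varepsilon D)$ klt. If $L+M$ is not ample, it
vanishes on an extremal ray $R$ of $\overline{NE}(X)$. Then $L\cdot R=0$ and
$D\cdot R<0$, so $(K_X+\varepsilon D)\cdot R<0$. By the cone theorem $R$ is
spanned by a rational curve, which is a contradiction.

(2) The bundle $E=(\Omega_X\otimes L)\oplus L$ is nef, and $c_1(E)=nL$. Thus $L$,
and with it every Chern class of $X$, is a rational polynomial in the Chern
classes of $E$. If $L^n=0$, all Chern numbers of $X$ vanish by Proposition
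\ref{nef}(2), and Riemann--Roch gives $\chi(\OO_X)=0$. So $L$ is big, and (1)
applies with $M=0$.
\end{proof}

The next statement is known from \cite{CH17,Cao}, where it is deduced from the
flatness of direct images. Our proof uses boundedness instead. Isogenies and
uniform global generation also appear in \cite{Cao}. The idea of playing
boundedness against self-maps of the base is familiar from the Shafarevich problem
\cite{Kov}.

\begin{prop}\label{trivial}
Let $f:X\to A$ be a fibration from a projective manifold onto an abelian variety.
If $-K_X$ is nef and $f$-ample, then $f$ is smooth and locally trivial.
\end{prop}

\begin{proof}
Set $n=\dim X$, $q=\dim A>0$ and $m=n-q$. Fix a smooth fiber $\Phi$ of dimension
$m$ and a very ample divisor $H$ on $A$. For $\ell\ge1$, let $X_\ell\to A$ be the
pull-back of $f$ by the multiplication map $[\ell]:A\to A$. As $X_\ell$ is
\'etale over $X$, the divisor $L=-K_{X_\ell}$ is nef and relatively ample.
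We write $H$ also for its pull-back to $X_\ell$. Then $iL+jH$ is ample for all
$i,j>0$.

\smallskip
\noindent\emph{Step 1. The numbers $L^j\cdot H^{n-j}$ do not depend on $\ell$.}
For $j<m$ they vanish, and for $j=m$ we get $(-K_\Phi)^m\cdot H^q$. For $j>m$, let
$B\subset A$ be the intersection of $n-j$ general members of $|H|$, and let
$Z\subset X_\ell$ be its preimage. Both are smooth and $-K_{Z/B}=L|_Z$. So
$L^j\cdot H^{n-j}=0$ by Lemma \ref{notbig}.

\smallskip
\noindent\emph{Step 2. The fibrations $X_\ell\to A$ form a bounded family.}
Choose $k>0$ such that $-kK_X$ is $f$-very ample, and put $V=f_*\OO_X(-kK_X)$.
Kodaira vanishing, in its relative and absolute forms, gives
\[
H^i\bigl(A,[\ell]^*V\otimes\OO(jH)\bigr)=H^i(X_\ell,kL+jH)=0\qquad(i,j>0).
\]
By Castelnuovo--Mumford regularity, $[\ell]^*V\otimes\OO((q+1)H)$ is globally
generated. Since $X_\ell\subset\PP([\ell]^*V)$, the divisor $D=kL+(q+2)H$ is very
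ample. After a general projection it embeds $X_\ell$ in $\PP^{2n+1}$. This
realizes $X_\ell$ as a subvariety of $\PP^{2n+1}\times A$ of degree $(D+H)^n$,
which is independent of $\ell$ by Step 1. Subvarieties of given dimension and
degree are bounded. So there are a scheme $S$ of finite type and a closed
subscheme $\mathcal X\subset\PP^{2n+1}\times A\times S$ having every $X_\ell$
among its fibers over $S$.

\smallskip
\noindent\emph{Step 3. All fibers of $f$ are isomorphic to $\Phi$.}
The set of points of $A\times S$ over which the scheme-theoretic fiber of
$\mathcal X$ is isomorphic to $\Phi$ is constructible. Indeed, the locus of smooth
Fano fibers is constructible. Over a stratification of it, the scheme of
isomorphisms with $\Phi$ is of finite type, because isomorphisms preserve the
anticanonical polarization.

Let $I=\{a\in A: f^{-1}(a)\simeq\Phi\}$. The sets $[\ell]^{-1}(I)$ are slices of
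the above constructible set. Hence their closures, and the closures of their
complements, have bounded degree. Suppose that $I\ne A$. Two disjoint
constructible sets cannot both be dense, so one of $I$ and $A\setminus I$ has a
nonempty closure $J$ of dimension $e<q$. Since $[\ell]^*H\equiv\ell^2H$, the
$e$-dimensional parts satisfy
\[
H^e\cdot[\ell]^{-1}(J)=\ell^{2(q-e)}\,H^e\cdot J .
\]
This is unbounded, a contradiction.

Thus $f$ is smooth with isomorphic fibers. Such a map is locally trivial by the
theorem of Fischer and Grauert \cite{FG}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{wedge}(1), both $L=-K_X$ and
$\Omega_X\otimes L\simeq\wedge^{n-1}T_X$ are nef. We may assume that $X$ is not
Fano, so $\chi(\OO_X)=0$ by Lemma \ref{fano}. Take $f:X\dashrightarrow Y$ as in
Theorem \ref{mrc}, and set $q=\dim Y$ and $m=n-q$. Then $\chi(\OO_Y)=0$, so $q>0$.

A general fiber $\Phi$ has $-K_\Phi=L|_\Phi$ and $\chi(\OO_\Phi)=1$, and
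$\Omega_\Phi\otimes L|_\Phi$ is a quotient of $(\Omega_X\otimes L)|_\Phi$. So
$\Phi$ is Fano, or a point, by Lemma \ref{fano}. Pulling back $q$-forms gives a
nonzero map
\[
u:\wedge^qT_X\longrightarrow N,
\]
where $N^{-1}=f^*K_Y$ is pseudoeffective.

\smallskip
\noindent\emph{Case 1: $q\ge4$.} The bundle $T_X$ is nef by Lemma \ref{wedge}(2).

\smallskip
\noindent\emph{Case 2: $q=3$.} By Lemma \ref{wedge}(2), $u$ is surjective and
$N\equiv0$. The twisted $3$-form $u$ is decomposable at general points, hence
everywhere, and it has no zeros. So it defines a regular foliation with general
leaf $\Phi$. By Theorem \ref{reeb} we may take $f$ to be a smooth fibration, and
then $K_Y\equiv0$. The kernel of $u$ is nef by Proposition \ref{nef}(1), and it
surjects onto $T_{X/Y}\otimes f^*\wedge^2T_Y$. Therefore
$T_{X/Y}\otimes f^*\Omega_Y$ is nef.

We claim that $\Omega_Y$ is nef. If not, on some smooth curve $B\to Y$ it has a
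quotient line bundle $M^{-1}$ with $\deg M>0$. Let $g:Z\to B$ be the pull-back of
$f$. Then $T_{Z/B}\otimes g^*M^{-1}$ is nef, and so is its determinant
$-K_{Z/B}-m\,g^*M$. As $m\ge1$, we find that $-K_{Z/B}$ is nef with
\[
(-K_{Z/B})^{m+1}\ge m(m+1)\deg M\cdot(-K_\Phi)^m>0 .
\]
This contradicts Lemma \ref{notbig} and proves the claim.

Now $T_Y\simeq\wedge^2\Omega_Y\otimes\OO(-K_Y)$ is nef. The bundle $T_{X/Y}$ is a
quotient of $(T_{X/Y}\otimes f^*\Omega_Y)\otimes f^*T_Y$, so it is nef too. Hence
$T_X$ is nef.

\smallskip
\noindent\emph{Case 3: $q=1$.} Here $Y$ is an elliptic curve and $f$ is a
morphism. For $H$ ample on $Y$, the nef divisor $L+f^*H$ is big, because $\Phi$ is
Fano. By Lemma \ref{fano}(1) it is ample, so $L$ is $f$-ample. Proposition
\ref{trivial} shows that $f$ is a locally trivial Fano fibration.

\smallskip
\noindent\emph{Case 4: $q=2$.} Choose $Y$ minimal, so that $K_Y$ is nef. Since
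$\chi(\OO_Y)=0$, the classification of surfaces \cite{BHPV} says that $Y$ is
abelian, bielliptic, or properly elliptic with $c_2(Y)=0$. None of these contains
a rational curve. To see this in the last case, note that every fiber of the
elliptic fibration $h:Y\to C$ is a multiple of a smooth elliptic curve, and
\[
K_Y\equiv h^*\Delta,\qquad \Delta=K_C+\sum(1-1/m_i)p_i,\qquad\deg\Delta>0,
\]
where the $m_i$ are the multiplicities. A rational curve would dominate $C$ with
ramification indices over $p_i$ divisible by $m_i$, which Hurwitz's formula
forbids. Consequently $f$ is a morphism.

Let $B\subset Y$ be a general very ample curve and $Z=f^{-1}(B)$. The divisor
$-K_{Z/B}=(L+f^*K_Y)|_Z$ is nef, and it is big if $K_Y\cdot B>0$. By Lemma
\ref{notbig}, $Y$ is therefore abelian or bielliptic. Nefness of $T_X$ can be
checked on an \'etale cover, so we may assume that $Y$ is abelian. As in Case 3,
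$L$ is $f$-ample and $f$ is smooth. Then $T_{X/Y}\simeq T_{X/Y}\otimes f^*\det T_Y$
is a quotient of $\wedge^3T_X$, hence nef. Since $T_Y$ is trivial, $T_X$ is nef.
\end{proof}

\section{Ample subsheaves of the second exterior power}

We turn to Theorem \ref{B}. The main step is Lemma \ref{symplectic}.

\subsection{Minimal rational curves}

Call $f:\PP^1\to X$ \emph{standard} if
\[
f^*T_X\simeq\OO(2)\oplus\OO(1)^{\oplus d}\oplus\OO^{\oplus n-d-1}
\]
for some $d\ge0$. The summand $\OO(2)$ is then $T_{\PP^1}$. We write $T_f^+$ for
the subbundle $\OO(2)\oplus\OO(1)^{\oplus d}$. A uniruled manifold has a minimal
covering family of rational curves. Its general member is standard and avoids any
given closed subset of codimension two \cite[II.3.7, IV.2.9]{Kol}. Like the
earlier proofs, we use Araujo's description of the rational quotient.

\begin{thm}[{\cite{Ara}, \cite[2.6 and 2.7]{ADK}}]\label{araujo}
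Let $\cK$ be an unsplit covering family of rational curves on a projective
manifold $X$. Let $\cS\subset T_X$ be a nonzero subsheaf such that $f^*\cS$ is an
ample vector bundle for general $[f]\in\cK$. Then there are an open set
$X^\circ\subset X$, with complement of codimension at least two, and a projective
space bundle $X^\circ\to Y^\circ$ such that
$\cS|_{X^\circ}\subset T_{X^\circ/Y^\circ}$.
\end{thm}

We also need the usual computation of the tangent map; compare
\cite[Proposition 2.3]{Hwang}. Let $f$ be standard and $x=f(0)$. Since
$H^1(f^*T_X(-1))=0$, a small neighborhood $M$ of $f$ in
$\Hom(\PP^1,X;0\mapsto x)$ is a manifold, with tangent space $H^0(g^*T_X(-1))$ at
$g$. Its members are standard, because $h^1(g^*T_X(-1))=0$ and
$h^0(g^*T_X(-2))\le1$ are open conditions. Define
\[
v:M\to T_xX,\qquad v(g)=g'(0),
\]
and let $P_g\subset T_xX$ be the fiber of $T_g^+$ at $0$. The differential of $v$
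sends a section vanishing at $0$ to its derivative at $0$. Hence
\begin{equation}\label{dv}
\operatorname{im}(dv)_g=P_g,\qquad\dim P_g=d+1 .
\end{equation}

\subsection{The support of a bivector}

Let $\cE$ be an ample vector bundle with a map $\wedge^2\cE\to\wedge^2T_X$, and
let $W_x\subset\wedge^2T_xX$ be the image of the fiber at $x$. For $g\in M$, all
summands of $\wedge^2g^*\cE$ have degree at least $2$. The summands of
$\wedge^2g^*T_X$ of degree at least $2$ span
$\wedge^2T_g^++T_{\PP^1}\wedge g^*T_X$. Therefore
\begin{equation}\label{W}
W_x\subset\wedge^2P_g+v(g)\wedge T_xX\qquad\text{for all }g\in M .
\end{equation}

\begin{lemma}\label{symplectic}
If $d\ge1$, then $W_x\subset\wedge^2P_f$.
\end{lemma}

\begin{proof}
Suppose that some $w\in W_x$ is not in $\wedge^2P_f$. After shrinking $M$, we have
$w\notin\wedge^2P_g$ for every $g\in M$. Let $U\subset T_xX$ be the image of the
contraction $\lambda\mapsto\iota_\lambda w$ on $T_x^*X$. The formula
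\[
\omega(\iota_\lambda w,u)=\lambda(u)\qquad(u\in U)
\]
defines a symplectic form on $U$. Neither $U$ nor $\omega$ depends on $g$.

Fix $g\in M$. By \eqref{W}, we can write $w=w'+t\wedge v(g)$ with
$w'\in\wedge^2P_g$ and $t\notin P_g$. Thus $U\subset P_g+\CC t$, and
$\dim U\le d+2$. Choose $\lambda$ with $\lambda(P_g)=0$ and $\lambda(t)=1$. Then
$\iota_\lambda w=v(g)$, so $v(g)\in U$. This holds for every $g$, so \eqref{dv}
gives $P_g\subset U$. Moreover
\[
\omega(v(g),P_g)=\lambda(P_g)=0 .
\]
In other words, the $1$-form $\omega(v,dv)$ vanishes on $M$. Taking its exterior
derivative gives $v^*\omega=0$, so $P_g$ is isotropic. Hence
$2(d+1)\le\dim U\le d+2$, that is, $d=0$.
\end{proof}

\subsection{Projective bundles over a curve}

The following lemma is a special case of a vanishing statement in
\cite[\S2.2]{DP}. We give a direct proof.

\begin{lemma}\label{bundle}
Let $\pi:Z=\PP(G)\to B$ be a projective bundle over a smooth projective curve,
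and let $\cE$ be an ample vector bundle of rank at least $2$ on $Z$. Then
$\wedge^2\cE$ is not a subsheaf of $\wedge^2T_{Z/B}$.
\end{lemma}

\begin{proof}
Suppose that it is, and set $N=2\rk\wedge^2\cE$. The ample line bundle
$\Lambda=\det\wedge^2\cE$ then embeds in $T_{Z/B}^{\otimes N}$. It has degree at
least $N$ on a line in a fiber, so $\Lambda=\OO(N+a)\otimes\pi^*A$ with $a\ge0$ and
$A$ a line bundle on $B$. With $\mu=\mu_{\min}(G)$, ampleness of $\Lambda$ means
\cite[\S6.4]{Laz} that
\[
(N+a)\mu+\deg A>0 .
\]
By the Euler sequence, $Q=T_{Z/B}(-1)$ is the universal quotient of $\pi^*G^*$.
The Borel--Weil theorem gives $\pi_*\mathbb S_\lambda Q=\mathbb S_\lambda G^*$ for
each Schur functor with $\mathbb S_\lambda Q\ne0$. So $\pi_*Q^{\otimes N}$ is a
direct summand of $(G^*)^{\otimes N}$. Pushing forward
$\Lambda(-N)\subset Q^{\otimes N}$, we obtain
$S^aG\otimes A\subset(G^*)^{\otimes N}$. Comparing slopes gives
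$a\mu+\deg A\le-N\mu$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{B}}

\begin{proof}
On a general complete intersection curve, $\wedge^2T_X$ has an ample subsheaf, so
$\Omega_X$ is not nef there. By Miyaoka's theorem \cite{Miy}, this implies that
$X$ is uniruled. Let $\cK$ be a minimal covering family, let $f$ be a general
parametrized member, and set $x=f(0)$.

The summands of $\wedge^2f^*T_X$ have degree at most $3$, so the same is true of
$\wedge^2f^*\cE$. With $r=\rk\cE\ge3$, it follows that $\deg f^*\cE\le r+1<2r$.
Since $\det\cE$ has degree at least $r$ on every rational curve, $\cK$ is unsplit.

If $d=0$, then \eqref{W} gives $\dim W_x\le n-1$, contrary to the rank hypothesis.
So $d\ge1$.

Let $\cS\subset T_X$ be the saturation of the image of the contraction
$\wedge^2\cE\otimes\Omega_X\to T_X$. It is a subbundle outside codimension two,
in particular along $f$, and there $\wedge^2\cE\subset\wedge^2\cS$. As $x$ is
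general, the fiber $\cS_x$ is the smallest subspace of $T_xX$ with
$W_x\subset\wedge^2\cS_x$. Lemma \ref{symplectic} therefore gives
$\cS_x\subset P_f$.

We claim that $f^*\cS$ is ample. If the general member of $\cK$ is tangent to
$\cS$, then $v$ takes values in $\cS_x$. By \eqref{dv} we get $P_f\subset\cS_x$.
So the subbundles $f^*\cS$ and $T_f^+$ agree at a general point, and are equal.
If $f$ is not tangent to $\cS$, then $f^*\cS$ has no summand of degree at least
$2$, since such a summand would map into $T_{\PP^1}$. Hence
$\wedge^2f^*\cE\subset\wedge^2\cS'$, where $\cS'\subset f^*\cS$ is the sum of the
summands of degree $1$. Minimality of $\cS_x$ gives $f^*\cS=\cS'$. This proves the
claim.

Theorem \ref{araujo} now provides a projective space bundle $X^\circ\to Y^\circ$
with $\wedge^2\cE|_{X^\circ}\subset\wedge^2T_{X^\circ/Y^\circ}$. Suppose that
$\dim Y^\circ>0$. A general complete intersection curve $B$ of $X$ lies in
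$X^\circ$ and is not contracted. Then $Z=X^\circ\times_{Y^\circ}B$ is finite over
$X$, and is of the form $\PP(G)$ by Tsen's theorem. The pull-back $\cE_Z$ is
ample, and $\wedge^2\cE_Z\to\wedge^2T_{Z/B}$ is injective because $B$ is general.
This contradicts Lemma \ref{bundle}. So $Y^\circ$ is a point, and
$X=X^\circ\simeq\PP^n$.
\end{proof}

\section{Regular foliations with a strictly nef exterior power}

It remains to prove Theorem \ref{C}. We first state the external results on which
the proof rests.

\begin{thm}[{\cite[Theorem 1.1]{Ou}}]\label{ou}
Let $\cF$ be a regular foliation on a projective manifold $X$ with $\det\cF$ nef.
Then $\cF=f^{-1}\cG$, where $f:X\to Y$ is a locally trivial fibration with
rationally connected fibers and $\cG$ is a foliation on $Y$ with
$\det\cG\equiv0$.
\end{thm}

\begin{thm}[{\cite[Theorem 1.18]{DPS}, \cite[\S3]{Sim}}]\label{flat}
On a projective manifold, the vector bundles $E$ with $E$ and $E^*$ nef carry
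natural flat holomorphic connections. These are compatible with tensor products,
and all morphisms between such bundles are parallel.
\end{thm}

\begin{thm}\label{rep}
Let $Y$ be a projective manifold and $\rho:\pi_1(Y)\to\Gamma$ a homomorphism to a
linear algebraic group.

\noindent\textup{(1) (\cite{Yam})} If $Y$ contains a Zariski dense entire curve,
then the image of $\rho$ is virtually abelian.

\noindent\textup{(2) (\cite{Zuo}, \cite[Th\'eor\`eme 1]{CCE})} Assume that
$\Gamma$ is semisimple, that $\rho$ is Zariski dense, and that $\rho$ has infinite
image on the normalization of every positive-dimensional subvariety. Then $Y$ is
of general type.
\end{thm}

The use of Borel's fixed point theorem in Step 2 below comes from
\cite{LOY,LOWYZ,Liu}, as does the way Theorem \ref{rep} is applied in Step 3.

\begin{proof}[Proof of Theorem \ref{C}]
By Lemma \ref{wedge}(1), both $L=\det\cF$ and $\cF^*\otimes L$ are nef. Theorem
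\ref{ou} gives $f:X\to Y$, with fiber $\Phi$, and an exact sequence
\[
0\longrightarrow T_{X/Y}\longrightarrow\cF\longrightarrow f^*\cG\longrightarrow0 .
\]
The foliation $\cG$ is regular because $\cF$ is, and $-K_{X/Y}\equiv L$ is nef.
The bundle $\Omega_\Phi(-K_\Phi)$ is a quotient of $(\cF^*\otimes L)|_\Phi$. So
$\Phi$ is Fano, or a point, by Lemma \ref{fano}.

\smallskip
\noindent\emph{Step 1. The fibration $f$ is locally constant.}
For $k\ge0$, the sheaf $V_k=f_*\OO(-kK_{X/Y})$ is locally free and commutes with
base change. Let $B\to Y$ be a smooth projective curve, $g:Z\to B$ the pull-back
of $f$, and $M$ a divisor of positive degree on $B$. The divisor
$\Lambda=-K_{Z/B}$ is nef and $g$-ample, so $\Lambda+g^*M$ is ample. Serre duality
and Kodaira vanishing give
\[
\Hom\bigl(V_k|_B,\OO(-M)\bigr)^*=H^1\bigl(Z,K_Z+(k+1)\Lambda+g^*M\bigr)=0 .
\]
Also $\Hom(\OO(M),V_k|_B)=H^0(Z,k\Lambda-g^*M)=0$. Otherwise $(k+1)\Lambda$ would
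be the sum of an ample and an effective divisor, against Lemma \ref{notbig}. Thus
$V_k$ and $V_k^*$ are nef. By Theorem \ref{flat}, $\bigoplus V_k$ comes from a
local system of graded algebras. Hence $X=\operatorname{Proj}_Y\bigoplus V_k$ is
locally constant over $Y$.

\smallskip
\noindent\emph{Step 2. There is a linear representation $\rho$ of $\pi_1(Y)$ whose
image on every nonconstant smooth projective curve $B\to Y$ is not virtually
solvable.}
We first choose a strictly nef bundle $E$ on $X$.

If $\Phi$ is a point, let $E=\wedge^r\cF$. It is nef with $\det E\equiv0$, so
$E^*$ is nef and $E$ is flat. Let $\rho:\pi_1(Y)\to\Gamma=\operatorname{GL}(U)$ be
its monodromy, and put $P=\PP(U)$.

If $\dim\Phi>0$, then $s=r-\rk\cG$ is positive. Otherwise $f^*\wedge^r\cG$ would
be a nonzero quotient of $\wedge^r\cF$ that is trivial on $\Phi$. Also
$s<\dim\Phi$. Let $E=\wedge^sT_{X/Y}$. It is strictly nef, since
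$E\otimes f^*\det\cG$ is a quotient of $\wedge^r\cF$. Let
$\rho:\pi_1(Y)\to\Gamma=\Aut(\Phi)$ be the monodromy of $f$, and put
$P=\PP(\wedge^sT_\Phi)$. The group $\Gamma$ is linear algebraic because $\Phi$ is
Fano.

In both cases $\Gamma$ acts on $(P,\OO(1))$, and $(\PP(E),\OO(1))$ is the quotient
of $Y^{\rm univ}\times(P,\OO(1))$ by $\pi_1(Y)$. Suppose that $\rho(\pi_1(B))$ is
virtually solvable. After an \'etale cover of $B$, its Zariski closure is connected
and solvable, and so fixes a point of $P$ by Borel's theorem. This point lifts $B$
to a curve in $\PP(E)$ on which $\OO(1)$ is flat, hence of degree zero. This
contradicts the strict nefness of $E$.

\smallskip
\noindent\emph{Step 3. The manifold $Y$ is hyperbolic, $K_Y$ is ample, and
$\cG=0$.}
We may assume that $\dim Y>0$. Given a nonconstant entire curve in $Y$, apply
Theorem \ref{rep}(1) to a resolution of its Zariski closure. A general projective
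curve in that resolution then contradicts Step 2. So $Y$ is hyperbolic.

On a finite \'etale cover of $Y$, the Zariski closure of the image of $\rho$ is
connected. Dividing by its radical gives a Zariski dense representation in a
semisimple group, which has infinite image on every curve by Step 2. So $K_Y$ is
big by Theorem \ref{rep}(2). Write $K_Y\sim_{\mathbb Q}A+D$ with $A$ ample and $D$
effective. As $Y$ has no rational curves, $K_Y+\varepsilon D$ is nef for small
$\varepsilon>0$ by the cone theorem. Hence
$(1+\varepsilon)K_Y\equiv(K_Y+\varepsilon D)+\varepsilon A$ is ample.

Finally, Bott's theorem \cite{Bott} says that $c_1(T_Y/\cG)^{c+1}=0$ for a regular
holomorphic foliation $\cG$ of codimension $c$. Here $c_1(T_Y/\cG)\equiv-K_Y$, and
$K_Y$ is ample. So $c=\dim Y$, which means that $\cG=0$ and $\cF=T_{X/Y}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ara} C. Araujo, \emph{Rational curves of minimal degree and
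characterizations of projective spaces}, Math. Ann. 335 (2006).

\bibitem{ADK} C. Araujo, S. Druel, S. Kov\'acs, \emph{Cohomological
characterizations of projective spaces and hyperquadrics}, Invent. Math. 174
(2008).

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters, A. Van de Ven, \emph{Compact complex
surfaces}, 2nd ed., Springer, 2004.

\bibitem{Bott} R. Bott, \emph{On a topological obstruction to integrability},
Proc. Sympos. Pure Math. 16 (1970).

\bibitem{BDPP} S. Boucksom, J.-P. Demailly, M. P\u{a}un, T. Peternell, \emph{The
pseudo-effective cone of a compact K\"ahler manifold and varieties of negative
Kodaira dimension}, J. Algebraic Geom. 22 (2013).

\bibitem{CCE} F. Campana, B. Claudon, P. Eyssidieux, \emph{Repr\'esentations
lin\'eaires des groupes k\"ahl\'eriens: factorisations et conjecture de
Shafarevich lin\'eaire}, Compos. Math. 151 (2015).

\bibitem{Cao} J. Cao, \emph{Albanese maps of projective manifolds with nef
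anticanonical bundles}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

\bibitem{CH17} J. Cao, A. H\"oring, \emph{Manifolds with nef anticanonical
bundle}, J. Reine Angew. Math. 724 (2017).

\bibitem{CH19} J. Cao, A. H\"oring, \emph{A decomposition theorem for projective
manifolds with nef anticanonical bundle}, J. Algebraic Geom. 28 (2019).

\bibitem{DPS} J.-P. Demailly, T. Peternell, M. Schneider, \emph{Compact complex
manifolds with numerically effective tangent bundles}, J. Algebraic Geom. 3
(1994).

\bibitem{DP} S. Druel, M. Paris, \emph{Characterizations of projective spaces and
hyperquadrics}, Asian J. Math. 17 (2013).

\bibitem{FG} W. Fischer, H. Grauert, \emph{Lokal-triviale Familien kompakter
komplexer Mannigfaltigkeiten}, Nachr. Akad. Wiss. G\"ottingen (1965).

\bibitem{Gachet} C. Gachet, \emph{Positivity of higher exterior powers of the
tangent bundle}, arXiv:2207.10854.

\bibitem{Ghosh} S. Ghosh, \emph{Kov\'acs' conjecture on characterization of
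projective space and hyperquadrics}, arXiv:2601.10055.

\bibitem{GK} S. Ghosh, S. Kov\'acs, \emph{Characterizations of products of
projective spaces and quadrics}, arXiv:2611.16529.

\bibitem{GHS} T. Graber, J. Harris, J. Starr, \emph{Families of rationally
connected varieties}, J. Amer. Math. Soc. 16 (2003).

\bibitem{Hor} A. H\"oring, \emph{Uniruled varieties with split tangent bundle},
Math. Z. 256 (2007).

\bibitem{Hwang} J.-M. Hwang, \emph{Geometry of minimal rational curves on Fano
manifolds}, ICTP Lect. Notes 6 (2001).

\bibitem{Kol} J. Koll\'ar, \emph{Rational curves on algebraic varieties},
Springer, 1996.

\bibitem{Kov} S. Kov\'acs, \emph{Logarithmic vanishing theorems and
Arakelov--Parshin boundedness for singular varieties}, Compos. Math. 131 (2002).

\bibitem{LN} F. Laytimi, W. Nahm, \emph{A vanishing theorem}, Nagoya Math. J. 180
(2005).

\bibitem{Laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry II}, Springer,
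2004.

\bibitem{LOWYZ} J. Liu, W. Ou, J. Wang, X. Yang, G. Zhong, \emph{Algebraic fibre
spaces with strictly nef relative anti-log canonical divisor}, arXiv:2111.05234.

\bibitem{LOY} J. Liu, W. Ou, X. Yang, \emph{Projective manifolds whose tangent
bundle contains a strictly nef subsheaf}, J. Algebraic Geom. 33 (2024).

\bibitem{Liu} Y. Liu, \emph{Positivity of exterior powers of tangent bundles and
their subsheaves}, arXiv:2310.19315.

\bibitem{Miy} Y. Miyaoka, \emph{Deformations of a morphism along a foliation and
applications}, Proc. Sympos. Pure Math. 46 (1987).

\bibitem{Mori} S. Mori, \emph{Projective manifolds with ample tangent bundles},
Ann. of Math. 110 (1979).

\bibitem{Ou} W. Ou, \emph{Foliations whose first Chern class is nef},
arXiv:2105.10309.

\bibitem{Ross} K. Ross, \emph{Characterizations of projective spaces and
hyperquadrics via positivity properties of the tangent bundle}, arXiv:1012.2043.

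\bibitem{Sim} C. Simpson, \emph{Higgs bundles and local systems}, Publ. Math.
IH\'ES 75 (1992).

\bibitem{Wat21} K. Watanabe, \emph{Positivity of the second exterior power of the
tangent bundles}, Adv. Math. 385 (2021).

\bibitem{Wat23} K. Watanabe, \emph{Positivity of the exterior power of the tangent
bundles}, Proc. Japan Acad. Ser. A 99 (2023).

\bibitem{Yam} K. Yamanoi, \emph{On fundamental groups of algebraic varieties and
value distribution theory}, Ann. Inst. Fourier 60 (2010).

\bibitem{Zuo} K. Zuo, \emph{Kodaira dimension and Chern hyperbolicity of the
Shafarevich maps for representations of $\pi_1$ of compact K\"ahler manifolds},
J. Reine Angew. Math. 472 (1996).

\end{thebibliography}
\end{document}
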